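\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Twisting small $4$-manifolds along $\RP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\CP\#2\CPb$ has infinitely many exotic copies, each obtained from it by a single twist along an embedded $\RP$. The same holds for $m\CP\#n\CPb$ whenever $m$ is odd and $n>m$. We also show that every simply connected elliptic surface $E(k)_{p,q}$, in particular every Dolgachev surface, comes from such a connected sum by twisting along the plug $W_{1,2}$.
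\end{abstract}

\maketitle

\section{Introduction}

How small can a closed simply connected $4$-manifold be, if twisting it along one projective plane is to give an exotic copy? Let $W$ be the tubular neighborhood of the standard $\RP\subset S^4$. To \emph{twist along $\RP$} is to remove a copy of $W$ and put it back by a diffeomorphism of its boundary. This operation goes back to Price \cite{p}, and it includes the Gluck construction \cite{ksty}. Write
\[
P_{m,n}=m\CP\# n\CPb .
\]
With tori in place of projective planes very small examples are known: Fintushel and Stern changed the smooth structure of $P_{1,2}$ by surgery on null-homologous tori \cite{fs}. The known examples for $\RP$ are much larger. Akbulut and Yasui found one in the blown up K3 surface \cite{ay}, and Akbulut showed that the Dolgachev surface $E(1)_{2,3}$ is a twist of $E(1)=P_{1,9}$ \cite{a1}. Tange extended this to all the knot surgeries $E(1)_K$ (\cite{t}, see also \cite{a2}). We know of no earlier closed simply connected example with $b_2<10$.

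Recall that a handle diagram of $W$ is the $(2,4)$ torus link, with a dot on one component and framing $0$ on the other. A rotation interchanges the two components. All our twists use the resulting involution of $\partial W$, so they exchange the dot and the zero. The plug $W_{1,2}$ of \cite{ay} is $W$ with one more $2$-handle, attached symmetrically, and a twist along $W_{1,2}$ is a twist along the $\RP$ it contains \cite{a1}. Our main result lowers $b_2$ from $10$ to $3$.

\begin{thm}\label{main}
Let $m\ge1$ be odd and $n>m$. Then there are infinitely many mutually nondiffeomorphic manifolds homeomorphic to $P_{m,n}$, each obtained from $P_{m,n}$ by a single twist along $\RP$. In particular this holds for $\CP\#2\CPb$.

For each $\sigma\ge0$, the same is true of $P_{m,m-\sigma}$ for all sufficiently large odd $m$.
\end{thm}

The same method extends Akbulut's theorem, which is the case $(k,p,q)=(1,2,3)$ below, to all simply connected elliptic surfaces. (When the surface is spin, the twist also changes the homeomorphism type.)

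\begin{thm}\label{ell}
For $k\ge1$ and coprime $p,q\ge1$, the surface $E(k)_{p,q}$ is obtained from $P_{2k-1,10k-1}$ by twisting along $W_{1,2}$.
\end{thm}

Exotic structures in the range $n>m$ were constructed by Akhmedov and Park \cite{ap}; what is new is that one projective plane suffices. Mandelbaum observed that a fiber sum comes apart after one stabilization (\cite{ma}, \cite[Lemma 4]{g1}). We show that if one summand is a ruled surface, summed along a branched bisection, then a twist along $\RP$ takes it apart with no stabilization. To get small manifolds we then need a symplectic genus two surface of square $-4$ in a manifold of Euler characteristic one. We build it from an identity in the braid group $B_4$. Braided tori were used for a similar purpose in \cite{ap}, and the infinite families come from the reverse engineering method of \cite{fps}.

\section{Twisting a fiber sum}

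All $4$-manifolds are smooth and oriented, and $=$ means diffeomorphic. Given a closed $4$-manifold $N$ and $\gamma_1,\dots,\gamma_r\in\pi_1(N)$, let
\[
N[\gamma_1,\dots,\gamma_r]
\]
be the result of surgering $N\#\CPb$ along disjoint circles representing the $\gamma_i$. Homotopic circles in a $4$-manifold are isotopic, and dragging a circle across the exceptional sphere changes its framing \cite[\S5.2]{gs}. So this manifold is well defined. For the same reason, it does not change if one $\gamma_i$ is replaced by a loop which is conjugate to $\gamma_i^{\pm1}$ modulo the normal closure of the others. A trivial loop contributes a summand $P_{1,1}$. We use these moves freely.

For a fiber sum $N\#_\Sigma N'$ along a surface of genus $g$, let $\Sigma^\circ$ be the complement of a disc $D\subset\Sigma$, viewed as a disc with $2g$ bands. The bands give loops $x_i$ in $N$ and $x_i'$ in $N'$. The following facts are known; (b) is the argument of \cite{bs}, and (c) is Mandelbaum's lemma.

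\begin{lem}\label{facts}
\textup{(a)} If $M$ is an integral surgery on a link in $S^3$ with meridians $t_1,\dots,t_r$, and $s=S^1\times pt$, then $(S^1\times M)[s,t_1,\dots,t_r]=P_{r,r+1}$.

\textup{(b)} Let $N,N'$ be two fillings by $T^2\times D^2$ of a manifold with boundary $T^3$, whose slopes form part of a basis of $H_1(T^3)$. If $\gamma$ is a loop in the common part, and $N[\gamma]$ and $N'[\gamma]$ are simply connected, then $N[\gamma,1]=N'[\gamma,1]$.

\textup{(c)} Surgering the meridian of $\Sigma$ in $N\#_\Sigma N'$, with the product framing, gives $N\#N'$ surgered along the $2g$ loops $x_i(x_i')^{-1}$.
\end{lem}

\begin{proof}
(a) Surgering $s$ gives $\partial(M^\circ\times I\times I)$, where $M^\circ$ is $M$ minus a ball. Attaching $0$-framed $2$-handles to $M^\circ\times I$ along the $t_i$ gives the trace $H$ of the surgery, built upside down. So our manifold is the blow-up of $\partial(H\times I)$. This is the double of $H$, which is a connected sum of $r$ sphere bundles over $S^2$ \cite[\S5.1]{gs}.

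(b) There is a cobordism from $N[\gamma]$ to $N'[\gamma]$ formed by attaching the product of $S^1$ with a $4$-dimensional $2$-handle, that is, one $2$-handle and one $3$-handle. Its middle level is obtained from either end by surgering a circle, which is null-homotopic.

(c) The two hemispheres of the new $2$-sphere fill $\nu\Sigma|_D$ back in, one in $N$ and one in $N'$. The result is
\begin{equation}\label{skel}
(N-\nu\Sigma^\circ)\cup_\partial(N'-\nu\Sigma^\circ),\qquad \nu\Sigma^\circ=\Sigma^\circ\times D^2 .
\end{equation}
This is the upper boundary of $(N\sqcup N')\times I$ with $\nu\Sigma^\circ\times I$ attached along its two ends. Since $\nu\Sigma^\circ$ is a ball with $2g$ $1$-handles, the attached piece consists of a $1$-handle joining $N$ to $N'$ and of $2$-handles along the loops $x_i(x_i')^{-1}$.
\end{proof}

\begin{prop}\label{twist}
Let $X=Z\#_\Sigma R$. Suppose that $R$ contains a copy of $S^2\times D^2$ which meets $\Sigma$ in the disc
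\[
D=\{(w,z)\in(\C\cup\infty)\times D^2 \mid w^2=z\}.
\]
Let $R^*$ be $R$ with this $S^2\times D^2$ replaced by $B^3\times S^1$. Then a twist along $\RP$ turns $X$ into $Z\#R^*$ surgered along the loops $x_i(x_i')^{-1}$.
\end{prop}

\begin{proof}
Regard $S^2\times D^2$ as the ball $\{|w|\le2,\ |z|\le1\}$ with a $0$-framed $2$-handle attached along the circle $\{|w|=2,\ z=0\}$. The disc $D$ is unknotted in this ball. Its boundary is the closed $2$-braid with one crossing, and the attaching circle is the braid axis. These two circles form the $(2,4)$ torus link. Removing $\nu D$ puts a dot on $\partial D$, so $S^2\times D^2-\nu D\subset X$ is a copy of $W$.

Exchanging the dot and the zero replaces this piece by $B^3\times S^1$ with a $2$-handle attached along $\partial D$. The belt region $D\times S^1$ of this handle is glued to $Z-\nu\Sigma$, so the handle fills $\nu\Sigma|_D$ back into $Z$. Hence the twisted manifold is \eqref{skel} with $N=Z$ and $N'=R^*$.
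\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
Let $T\subset Z$ be a torus of square zero, with generators $\alpha,\beta$. We claim that a twist along $W_{1,2}$ gives
\begin{equation}\label{e1}
Z\#_TE(1)\ \longmapsto\ Z[\alpha,\beta]\#7\CPb .
\end{equation}
For a twist along $\RP$ this follows from Proposition \ref{twist}. Indeed $E(1)$ is $S^2\times S^2$ blown up at the eight base points of a pencil of bidegree $(2,2)$, so its fiber is a branched bisection, and $R^*=8\CPb$. To get the same result by a plug twist, we use the decomposition found in the proof of the main theorem of \cite{a1}: there is a copy of $W_{1,2}$ in $E(1)$, disjoint from a cusp neighborhood $C$, whose twist is $(C\cup_{id}-C)\#8\CPb$. Now $C$ is $T\times D^2$ with $2$-handles attached along two generators of $\pi_1(T)$, so its double is $T\times S^2$ surgered along these two loops. Summing with $Z$ gives \eqref{e1}.

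If $k\ge2$, take $Z=E(k-1)_{p,q}$. The right side of \eqref{e1} is $Z\#P_{2,10}$. By Moishezon's theorem \cite{mo}, the sum of a simply connected elliptic surface with $\CP$ is some $P_{m,n}$, so we get $P_{2k-1,10k-1}$.

If $k=1$, take $Z=S^1\times S^3$, and let $T$ be $S^1$ times a regular fiber of the Seifert fibration of $S^3$ with multiplicities $p,q$. Then $Z\#_TE(1)$ is obtained from $E(1)$ by logarithmic transforms of multiplicities $p$ and $q$, so it is $E(1)_{p,q}$ \cite[\S8.3]{gs}. The right side of \eqref{e1} is $Z[s,1]\#7\CPb=P_{1,9}$.
\end{proof}

\section{A braided surface}\label{braided}

Let $Y$ be a closed symplectic $4$-manifold containing symplectic tori $F_1,F_2$ of square zero, which meet transversally and positively in one point. Take this point as base point, choose positively oriented bases $\alpha_i,\beta_i$ of $\pi_1(F_i)$, and put
\begin{equation}\label{gam}
\gamma_1=\alpha_1\beta_2^{-4},\qquad \gamma_2=\beta_1^4\alpha_2 .
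\end{equation}
We will construct a symplectic manifold which is a twist of $Y[\gamma_1,\gamma_2]$.

First we need a braid identity. The group $B_4$ acts on the left on the free group $\langle\mu_1,\dots,\mu_4\rangle$ by Artin's rule $\sigma_i(\mu_i)=\mu_i\mu_{i+1}\mu_i^{-1}$, $\sigma_i(\mu_{i+1})=\mu_i$. Let $\Delta_3=\sigma_1\sigma_2\sigma_1$ and $\Delta_4=\Delta_3\sigma_3\sigma_2\sigma_1$ be the half twists, and put
\[
u=\sigma_1\sigma_3^{-1},\qquad y=\Delta_3^2\Delta_4\sigma_1,\qquad x=u^{-1}y^2 .
\]
We have $\Delta_3^{-2}\Delta_4^2=\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3=u^{-1}\Delta_3^2u^{-1}$. Also $\sigma_1$ commutes with $u$, and $\Delta_4$ conjugates $u^{-1}$ to $u$. Therefore
\begin{equation}\label{braid}
\Delta_3^4\Delta_4^{-2}=\Delta_3^2u\Delta_3^{-2}u=yu^{-1}y^{-1}u=yxy^{-1}x^{-1}.
\end{equation}
The permutation of $y$ is the $4$-cycle $(14)(23)(12)$. Its square is $(12)(34)$, which is the permutation of $u$. So $x$ is a pure braid.

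\begin{lem}\label{surface}
The manifold $Z=Y\#\CPb$ contains a symplectic genus two surface $\Sigma$ in the class $4F_1+4F_2-6E$, where $E$ is the exceptional sphere. In particular $\Sigma^2=-4$. It is a union $C_1\cup A\cup C_2$, where $A$ is an annulus in a ball about the base point, and $C_i$ is a once punctured torus with positively oriented generators representing $\alpha_i$ and $\beta_i^4$.
\end{lem}

\begin{proof}
After a small isotopy the two tori are symplectically orthogonal \cite[Lemma 2.3]{g2}, and after another one they are the axes of a Darboux chart. Rescaling, we get a bidisc $U=\{|z|,|w|\le1\}$ in which $F_1=\{w=0\}$, $F_2=\{z=0\}$, and complex curves are symplectic. Let $F_i^\circ$ be the closure of $F_i-U$. A neighborhood of $F_1\cup F_2$ is the union of $U$ and the two products $F_i^\circ\times D^2$. For small $\e>0$ consider the curve in $U$ given by
\[
(zw-\e)\,\big(w^3-(\e z/2)^3\big)\,\big(z^3-(\e w/2)^3\big)=0 .
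\]
It consists of the annulus $A=\{zw=\e\}$ and six lines through the origin. The lines miss $A$ in $U$, since an intersection would have $|z|^2=2$ or $|w|^2=2$.

Over the circle $|z|=1$ this curve is given by $w\in\e\psi(z)$, where
\[
\psi(z)=\{z/2,\ \zeta z/2,\ \zeta^2z/2,\ 1/z\},\qquad \zeta=e^{2\pi i/3}.
\]
In the disc $z=1$ punctured at these four points, take standard generators $\mu_1,\dots,\mu_4$ based at $w=1$, as follows. The loop $\mu_4$ is the meridian of $w=\e$, reached along the real axis. The loop $\rho=\mu_1\mu_2\mu_3$ is the circle $|w|=3\e/4$, reached by continuing along the axis past $\e$. The loop $\ell=\rho\mu_4$ is the circle $|w|=1$.

As $z$ goes around the circle, the inner three points make a full turn and the outer point makes a full turn in the opposite direction. So for one orientation of the circle the monodromy is $\Delta_3^4\Delta_4^{-2}$. Write this oriented circle as $\beta\alpha\beta^{-1}\alpha^{-1}$, for free generators $\alpha,\beta$ of $\pi_1(F_1^\circ)$ homologous to $\alpha_1^{\pm1},\beta_1$. By \eqref{braid}, $\psi$ extends to a smooth family of four distinct points of $\C$ parametrized by $F_1^\circ$, with monodromy $\alpha\mapsto x$, $\beta\mapsto y$. Extend our curve over $F_1^\circ$ by $w\in\e\psi$, and extend it over $F_2^\circ$ in the same way. When $\e$ is small the new sheets are $C^1$-close to the $F_i$, so they are symplectic.

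The sheets over $F_i^\circ$ form the connected $4$-fold cover corresponding to the subgroup $\langle\alpha_i,\beta_i^4\rangle$ of $\pi_1(F_i)$. This cover is a torus with four holes. Three of the holes are capped by lines, giving $C_i$, and the fourth is joined to $A$. We obtain an immersed genus two surface in the class $4F_1+4F_2$, whose only singularity is an ordinary sextuple point. Blowing up this point gives $\Sigma$.
\end{proof}

The model for $\Sigma$ is the diagonal in the symmetric square of a genus two curve. That surface carries none of the first homology mod $2$, so it cannot give a simply connected sum. This is the reason for the factor $\sigma_1$ in $y$, which makes the covers cyclic.

Next we describe the other summand. Let $B$ be an elliptic curve and $\mathcal L$ a line bundle of degree one on it. Choose a section $h$ of $\mathcal L^2$ with two simple zeros, close to the square of a nonzero section of $\mathcal L$. The curve $\{w^2=h\}$ in the total space of $\mathcal L$ has genus two and square $4$. It is a double cover of $B$, branched at two points of a small disc $B_1$ and trivial over $B-B_1$. Compactify $\mathcal L$ by a section at infinity $S$. Blow up a point of the curve over $B_1$, other than a branch point, and blow down the proper transform of the fiber through it. We get a ruled surface $R$, in which our curve is still a smooth bisection of square $4$, but now meets $S$ transversally in one point over $B_1$.

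Identify this curve with $\Sigma$, preserving orientation, so that $C_1$ and $C_2$ are the two sheets over $B-B_1$. We can arrange that the covering involution acts on their homology by
\[
\alpha_1\mapsto\beta_2^4,\qquad \beta_1^4\mapsto\alpha_2^{-1},
\]
since both bases are positively oriented. Define
\[
X(Y)=Z\#_\Sigma R .
\]
This manifold is symplectic \cite{g2}. The construction takes place in an arbitrarily small neighborhood of $F_1\cup F_2$. So the smooth manifold $X(Y')$ is also defined for any closed $Y'$ containing this neighborhood.

\begin{prop}\label{sum}
The manifold $X=X(Y')$ is obtained from $Y'[\gamma_1,\gamma_2]$ by a twist along $\RP$. Its intersection form is odd, and
\[
\pi_1(X)=\pi_1(Y')/\langle\!\langle\gamma_1,\gamma_2\rangle\!\rangle .
\]
\end{prop}

\begin{proof}
Now $Z=Y'\#\CPb$. Apply Proposition \ref{twist} at one of the two branch points. Here $R^*$ is the boundary of a $3$-ball bundle over a punctured torus, so $R^*=\#_2\,S^1\times S^3$. Let $\xi,\eta$ be the free generators of $\pi_1(R^*)$ given by the generators of $C_1$. Base $\Sigma^\circ$ at the other branch point, and use the generators of $C_1$ and their images under the involution. The four loops to be surgered are then
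\[
\alpha_1\xi^{-1},\quad \beta_1^4\eta^{-1},\quad \beta_2^4\xi^{-1},\quad \alpha_2^{-1}\eta^{-1}.
\]
The first two cancel the summands $S^1\times S^3$, as $2$-handles cancel $1$-handles in dimension five. The last two become $\gamma_1^{-1}$ and $\gamma_2^{-1}$. This proves the first statement. The sphere $E$ meets $\Sigma$ six times, so it joins up with three fibers of $R$ to give a surface of square $-1$ in $X$. Hence the form is odd.

By van Kampen's theorem, the formula for $\pi_1(X)$ holds once we know that the meridian $\mu=\mu_4$ of $\Sigma$ is trivial in $\pi_1(X)$. We show this in three steps. Let $c'$ be the boundary of a push-off of $C_1$ to $\partial\nu\Sigma$.

\smallskip
\emph{In $\pi_1(R-\Sigma)$ we have $\mu^2=1$ and $c'=\mu$.} The first relation holds because $\pi_1(W)=\Z/2$. The loop $\mu$ generates the fundamental group of a generic fiber of $R-\Sigma\to B$, which is an annulus. So it generates a normal subgroup of order at most two, and is central. The push-off of $C_1$ and the section $S$ are two sections of the trivial annulus bundle over $B-B_1$, so their boundaries are freely homotopic. Over $B_1$ the section $S$ is a disc meeting $\Sigma$ once. Thus $c'$ is conjugate to $\mu$, hence equal to it.

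\smallskip
\emph{In $\pi_1(X)$ we have $\mu=\rho^{-2}$.} The loop $c=(e^{i\theta},\frac34\e e^{-i\theta})$ is another push-off of $\partial C_1$. It has class $(1,-1)$ on the torus $\{|z|=1,\ |w|=\frac34\e\}$, where $\rho$ has class $(0,1)$. The class $(1,1)$ bounds the proper transform of the disc $\{w=\frac34\e z,\ |z|\le1\}$, which misses $\Sigma$. So $c=\rho^{-2}$ in $\pi_1(Z-\Sigma)$. Oriented alike, $c$ and $c'$ differ by a power of $\mu$. Both vanish in $H_1(Z-\Sigma;\Z/2)$, whereas $\mu$ does not, because the class of $\Sigma$ is divisible by two. So the power is even, and $\rho^{-2}=c=c'=\mu$ in $\pi_1(X)$.

\smallskip
\emph{In $\pi_1(X)$ we have $\mu=1$.} By the previous step $\mu$ commutes with $\rho$, and so $\ell^2=\rho^2\mu^2=\mu$. The circle $\ell$ commutes with $\pi_1(F_1^\circ\times\{1\})$, hence so does $\mu$. This group acts by conjugation on $\langle\mu_1,\dots,\mu_4\rangle$ through the monodromy group $\langle x,y\rangle=\langle u,y\rangle$. Consequently, if a word in the $\mu_i$ equals $\mu$ in $\pi_1(X)$, then so do its images under $u^{\pm1}$ and $y^{\pm1}$. Now $\Delta_4(\mu_4)=\mu_1$, and $\Delta_3^2$ conjugates $\mu_1$ by $\rho$, so
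\[
u^{-1}(\mu_4)=\mu_3,\qquad y(\mu_4)=\rho\mu_1\rho^{-1},\qquad u^{-1}(\mu_1)=\mu_2 .
\]
It follows in turn that $\mu_3$, $\mu_1$ and $\mu_2$ equal $\mu$ in $\pi_1(X)$. Hence $\rho=\mu^3$, and $\mu=\rho^{-2}=\mu^{-6}=1$.
\end{proof}

\section{The exotic copies}

Keep the notation of Section \ref{braided}. Suppose that $L,L^*\subset Y$ are tori of square zero, disjoint from $F_1\cup F_2$, which meet transversally in one point. Let $\mu_L$ be the meridian of $L$, and let $\lambda$ be a push-off of a nonseparating simple curve on $L$. For $k\in\Z$, let $Y_k$ be the surgery on $L$ with slope $\lambda+k\mu_L$. We call $k$ the coefficient of the surgery.

\begin{lem}\label{family}
Suppose that
\begin{enumerate}
\item[(i)] $H_1(Y)/\langle\gamma_1,\gamma_2\rangle$ is infinite cyclic and generated by $\lambda$;
\item[(ii)] $Y_k[\gamma_1,\gamma_2]=P_{m,n}$ for all $k$, where $m\ge1$.
\end{enumerate}
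Then the conclusion of Theorem \ref{main} holds for $P_{m,n'}$, for every $n'\ge n$.
\end{lem}

\begin{proof}
Let $X$ and $X_k$ be $X(Y)$ and $X(Y_k)$, blown up $n'-n$ times. By Proposition \ref{sum}, $X_k$ is a twist of $P_{m,n'}$, and it is simply connected with odd form. A twist preserves the Euler characteristic and the signature, so $X_k$ is homeomorphic to $P_{m,n'}$ \cite{f}. The manifold $X$ is symplectic with $H_1(X)=\Z$, and so $b^+(X)=m+1>1$. By Taubes' theorem it has a Seiberg--Witten basic class \cite{ta}.

In $X-\nu L$ the meridian $\mu_L$ bounds the punctured torus $L^*$, and $\lambda$ has infinite order in homology. So the core torus of the surgery in $X_0$ is null-homologous. We now apply \cite[Corollary 2]{fps}, which says the following. Consider a null-homologous torus in a closed $4$-manifold, and a simple loop on it with a push-off that is null-homologous in the complement. Suppose that the $0$-surgery with respect to this push-off has a basic class, and contains a torus of square zero having nonzero intersection number with its core torus. Then the $1/k$-surgeries include infinitely many diffeomorphism types. In our case the push-off is $\mu_L$, the $0$-surgery is $X$, the torus of square zero is $L^*$, and the $1/k$-surgery is $X_k$.
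\end{proof}

We also use the description of $T^3$ as $0$-surgery on the Borromean rings. Three disjoint coordinate circles, with their product framings, are the $0$-framed meridians of the rings. Surgery with coefficient $k$ on one of these circles changes the coefficient of its ring to $-1/k$. For $k=0$ it erases the ring.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The case $m=1$.} Let $a,b$ be the coordinate circles through the base point of $T^2$. Let $M$ be the torus bundle whose monodromy is a Dehn twist along a parallel copy of $b$, and let $t$ be the section through the base point. Take $Y=S^1\times M$, with $s=S^1\times pt$ and with the symplectic form $\omega_{T^2}+dt\wedge ds$. Let $F_2=S^1\times t$. Let $F_1$ be the graph, over one fiber of $M$, of the linear map $\varphi:T^2\to S^1$ of degree $3$ on $a$ and degree $0$ on $b$. With the bases $(\alpha_1,\beta_1)=(as^3,b)$ and $(\alpha_2,\beta_2)=(t,s)$, the loops \eqref{gam} are
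\[
\gamma_1=as^{-1},\qquad \gamma_2=b^4t .
\]

Let $a'$ and $b'$ be parallel copies of $a$ and $b$ missing the base point, with $b'$ invariant under the monodromy. Put $a'$ in a different fiber from $F_1$. Let $L=S^1\times a'$, and let $\lambda$ be the push-off of $a'$ in its fiber. Let $L^*$ be the torus swept out by $b'$ in $\{s_0\}\times M$, where $s_0\ne\varphi(b')$. These two tori meet once and miss $F_1\cup F_2$. The group $H_1(Y)$ is free on $s,t,a$, so (i) holds.

We have $Y_k=S^1\times M_k$, where $M_k$ is the surgery on the Borromean rings with coefficients $-1/k$, $\pm1$, $0$. Thus $M_k$ is the $0$-surgery on a twist knot with meridian $t$. The annulus swept out by $a$ misses $a'$, so $a$ is conjugate to $ab^{\pm1}$ in $\pi_1(M_k)$. Modulo $\gamma_1$ the element $a$ is central, and therefore $b$ is trivial. Modulo $t$ all of $\pi_1(M_k)$ is trivial. Hence, by Lemma \ref{facts}(a),
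\[
Y_k[as^{-1},b^4t]=Y_k[as^{-1},t]=Y_k[s,t]=P_{1,2}.
\]
This is (ii), and Lemma \ref{family} gives the theorem for $m=1$ and all $n\ge2$.

\medskip
\emph{The case $m=2g-1\ge3$, $n>m$.} We start with a product of surfaces $\Sigma_2\times\Sigma_g$, with standard curves $a_i,b_i$ on the first factor and $c_j,d_j$ on the second. We use surgeries of the kind found in \cite{fps,ap}. Each entry below lists a torus, and the curve whose product push-off plays the role of $\lambda$:
\begin{enumerate}
\item[(I)] $(b_1\times c_1,\ b_1)$;
\item[(II)] $(a_1\times c_j,\ c_j)$ and $(a_1\times d_j,\ d_j)$, for $j\ge2$;
\item[(III)] $(a_2\times c_2,\ a_2)$ and $(b_2\times c_2,\ b_2)$;
\item[(IV)] $(a_2\times c_j,\ c_j)$ and $(a_2\times d_j,\ d_j)$, for $j\ne2$.
\end{enumerate}
To make the tori disjoint, choose a thin annulus parallel to, and disjoint from, each standard curve. Use the boundary circles of these annuli in the list, with different circles for the two tori of each pair. Let $*$ interchange $a_i$ with $b_i$ and $c_j$ with $d_j$. The dual torus of an entry $v\times v'$ is the product $v^*\times v'^*$ of standard curves. It meets that entry once and misses the other entries.

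Take $F_1=a_1\times c_1$ and $F_2=b_1\times d_1$, formed from the standard curves, and oriented by the bases $(\alpha_1,\beta_1)=(a_1,c_1)$ and $(\alpha_2,\beta_2)=(b_1^{-1},d_1)$. They miss the listed tori and meet each other once, positively. Here
\[
\gamma_1=a_1d_1^{-4},\qquad \gamma_2=c_1^4b_1^{-1}.
\]
Collapsing all but the first handle of each factor gives a map to $T^4=F_1\times F_2$. Pull back a product symplectic form from $F_1\times F_2$, and add a small multiple of it to the product form on $\Sigma_2\times\Sigma_g$. Then $F_1$ and $F_2$ become symplectic, while the listed tori and their product push-offs stay Lagrangian.

Let $L$ be the entry $a_2\times c_2$, with $\lambda=a_2$, and let $L^*$ be its dual torus. Let $Y$ be the result of all the other surgeries, with coefficient $1$. These are Luttinger surgeries, so $Y$ is symplectic \cite{adk}. The group $H_1(Y)$ is free on $a_1,a_2$, with $\gamma_1=a_1$ and $\gamma_2=0$. So (i) holds.

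We claim that if all the listed surgeries are performed, \emph{with arbitrary integer coefficients}, then $\gamma_1$ normally generates the fundamental group. In each factor the complement of the annuli is connected. So each standard curve, placed over any point outside the annuli in the other factor, gives a well defined free homotopy class in the complement of the tori. The meridian of an entry is conjugate to a commutator of the two generators of its dual torus. Once this meridian is trivial, the surgery kills the listed curve.

Now set $\gamma_1=1$. Then the based loops $a_1$ and $d_1$ commute. They generate the dual torus of (I), so $b_1=1$. Then (II) kills $c_j,d_j$ for $j\ge2$. Since $d_2=1$, (III) kills $a_2,b_2$. Since $b_2=1$, (IV) kills $c_1,d_1$. Finally $a_1=d_1^4=1$. All the standard curves and all the meridians are now trivial, which proves the claim.

Let $Y'$ be the manifold with all coefficients zero. Using the claim, and using Lemma \ref{facts}(b) to change the coefficients one unit at a time, we get
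\[
Y_k[\gamma_1,\gamma_2]=Y_k[\gamma_1,1]=Y'[\gamma_1,1].
\]
Splitting $\Sigma_2$ into its two handles writes $Y'$ as $N_1\#_{\Sigma_g}N_2$. Here $N_1$ is $T^2\times\Sigma_g$ with the surgeries (I) and (II), and $N_2$ is $T^2\times\Sigma_g$ with the surgeries (III) and (IV).

Let $H_j$ be the $j$-th handle of $\Sigma_g$, a punctured torus. By the Borromean description, the two surgeries with coefficient zero on $c_j,d_j\subset S^1\times H_j$ turn it into $S^1\times D^2$. So each pair in (II) or (IV) replaces $T^2\times H_j$ by $T^2\times D^2$, and kills $c_j,d_j$. Thus $N_1$ is $T^4$ with the surgery (I), and $N_2$ is $T^4$ with the surgeries (III). In other words:
\begin{itemize}
\item $N_1$ is the product of the circle $c_1$ with the $0$-surgery on a two-component unlink, with meridians $a_1,d_1$;
\item $N_2$ is the product of the circle $c_2'$ with the $0$-surgery on an unknot, with meridian $d_2'$.
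\end{itemize}
As before, primes denote the copies of the loops in the second summand. Replace the trivial loop in $Y'[\gamma_1,1]$ by the meridian of $\Sigma_g$. Then parts (c) and (a) of Lemma \ref{facts} give
\begin{align*}
Y'[\gamma_1,1]&=(N_1\#N_2)\big[\gamma_1,\ c_j(c_j')^{-1},\ d_j(d_j')^{-1}\ (1\le j\le g)\big]\\
&=(N_1\#N_2)[a_1,c_1,d_1,c_2',d_2']\ \#\ P_{2g-4,2g-4}\\
&=P_{2g-1,2g}.
\end{align*}
This is (ii), and Lemma \ref{family} gives the theorem for all $n>m$.

\medskip
\emph{The case of signature $\sigma\ge0$.} There are simply connected symplectic $4$-manifolds of arbitrarily large signature containing a symplectic torus of square zero (see \cite[Proposition 8]{bk}, which builds on examples of Stipsicz). Blowing one up, we get such a manifold $V$ of signature $\sigma+1$.

Repeat the previous construction with $g\ge3$, but omit the pair (IV) with $j=g$. This pair was not used in the proof of the claim. By Lemma \ref{facts}(b) we still have $Y_k[\gamma_1,1]=P_{2g-1,2g}$. The torus $T=b_2\times c_g$, formed from parallel copies as before, is Lagrangian and has a dual torus. So a small perturbation of the form makes it symplectic \cite[Lemma 1.6]{g2}.

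We apply Lemma \ref{family} to $\hat Y=Y\#_TV$. Condition (i) is unaffected. The proof of the claim works in the complement of $T$ and kills its meridian $\mu_T$, which normally generates $\pi_1(V-T)$. So $\gamma_1$ normally generates $\pi_1(\hat Y_k)$, and Lemma \ref{facts}(c) gives
\[
\hat Y_k[\gamma_1,\gamma_2]=\hat Y_k[\gamma_1,\mu_T]=Y_k[\gamma_1,1,1]\#V=P_{2g,2g+1}\#V .
\]
By Wall's stabilization theorem \cite{w}, for large $g$ this is $P_{m,m-\sigma}$ with $m=2g+b^+(V)$. Since $b^+(V)$ is odd, all large odd $m$ occur.
\end{proof}

\begin{rem}
Regluing a given copy of $W$ yields at most three manifolds \cite{p}. So the projective planes of Theorem \ref{main} fall into infinitely many classes under the diffeomorphisms of $P_{m,n}$. Also, surgering the $1$-handle of $W$ gives the same manifold before and after the twist. So all the exotic copies in Theorem \ref{main} become standard after one connected sum with $P_{1,1}$. We do not prove that \emph{every} exotic copy of $P_{m,n}$ is a twist along $\RP$; this would imply that one stabilization suffices for all of them.
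\end{rem}

\begin{rem}
Theorem \ref{main} does not reach $P_{m,m}$ for small odd $m$. Exotic structures on these were recently found for $m\ge3$ by Baykur \cite{b}, and have been announced for $m=1$ \cite{pen}. For $m=1$ the blow-up in Lemma \ref{surface} cannot simply be avoided. A genus two surface of square $-4$ in our $Y=S^1\times M$ would give one of square $+4$ after reflecting the circle. This contradicts the adjunction inequality, since $Y$ is symplectic with $b^+=2$. We leave open whether a twist along $\RP$ can change the smooth structure of $\CP\#\CPb$ or $S^2\times S^2$.
\end{rem}

\end{document}
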